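\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\GR}{\Gamma_{\mathbb R}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The first moment of symplectic $L$-functions]{The first moment of symplectic standard $L$-functions with exponentially small error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the harmonic first moment of the standard $L$-functions of Siegel cusp forms of any degree and large even weight $k$, with an exponentially small error. In degree two this extends the formula of Blomer and Das, whose error is $O(k^{-1/4+\varepsilon})$, to a complete asymptotic expansion. The first new term oscillates with $k$ modulo $12$ and has exact order $(\log k)/k$.
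\end{abstract}

\subjclass[2020]{11F46, 11F66, 11F72}
\maketitle

\section{Introduction}

\subsection{Statement of results}
Let $\mathcal B_k^{(n)}$ be an orthogonal Hecke eigenbasis of the space of Siegel cusp forms of degree $n$, level one and even weight $k$. We write
\[
F(Z)=\sum_{T>0}a_F(T)(\det T)^{\ell/2}e(\tr TZ),\qquad \ell=k-\frac{n+1}2 .
\]
Each $F\in\mathcal B_k^{(n)}$ has a standard $L$-function $D(s,F)$ of degree $2n+1$ with central point $1/2$.

We begin with $n=2$, so that $\ell=k-3/2$, and with the moment
\[
\cM_k=\sum_{F\in\mathcal B_k^{(2)}}\omega_FD(1/2,F),\qquad
\omega_F=\frac{\pi^{1/2}}4(4\pi)^{3-2k}\Gamma(k-\tfrac32)\Gamma(k-2)\frac{|a_F(I)|^2}{\|F\|^2}.
\]
This is a mixed moment of standard and spinor $L$-functions. Indeed, by work of Furusawa and Morimoto \cite{FM} (see also \cite{DPSS}), if $F$ is not a Saito--Kurokawa lift then $\omega_F$ is a constant multiple of
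\[
\frac{L(1/2,F)L(1/2,F\times\chi_{-4})}{(k-1)(k-\frac32)(k-2)\,L(1,\pi_F,\mathrm{Ad})}.
\]
Blomer and Das \cite[Theorem 1]{BD} proved that
\begin{equation}\label{BD}
\cM_k=2L(3/2,\chi_{-4})\log k+c_0+O(k^{-\eta})\qquad(\eta<1/4),
\end{equation}
where $c_0=L(3/2,\chi_{-4})(\frac32\gamma-\frac\pi4-\frac72\log2-\frac52\log\pi)+L'(3/2,\chi_{-4})$, and that the lifts can be omitted. We determine all lower order terms.

\begin{theorem}\label{thm1}
For every fixed $J\ge2$ we have
\[
\cM_k=2L(3/2,\chi_{-4})\log\ell+c_0+\alpha(k)\frac{\log\ell}{\ell}+\sum_{2\le j<J}\frac{\beta_j(k)}{\ell^{j/2}}+O(k^{-J/2}),
\]
where
\[
\alpha(k)=2\pi i^k\Big(1+2\sqrt2\Big(1-\frac1{\sqrt3}\Big)\cos\frac{\pi\ell}6\Big)
\]
and the $\beta_j(k)$ depend only on $k$ modulo $120$. The Saito--Kurokawa lifts contribute $O(1/k)$ to $\cM_k$.
\end{theorem}

The expansion comes from a closed formula for $\cM_k$ with error $O(1.6^{-k})$, namely \eqref{closed2}. The coefficients $\beta_2$ and $\beta_3$ are written out in Section \ref{expansion}. Running through the six even classes modulo $12$ gives $|\alpha(k)|\ge2\pi(2/\sqrt3-1)$, so we obtain the true size of the error in \eqref{BD}.

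\begin{cor}
For all large even $k$ we have
\[
|\cM_k-2L(3/2,\chi_{-4})\log k-c_0|\asymp\frac{\log k}k ,
\]
and the same is true if the lifts are omitted. Thus \eqref{BD} holds for every $\eta<1$ and fails for $\eta=1$.
\end{cor}

The closed formula exists in every degree, for every pair of Fourier coefficients, and away from the centre. Fix positive definite half-integral $n\times n$ matrices $T_1,T_2$. With $\Gamma_n$ the multivariate gamma function, put
\[
\cM_k(s;T_1,T_2)=\frac{2\Gamma_n(\ell)}{(4\pi)^{n\ell}}\sum_{F\in\mathcal B_k^{(n)}}\frac{a_F(T_1)\overline{a_F(T_2)}}{\|F\|^2}D(s,F).
\]
For $n=2$ we have $\cM_k=\frac18\cM_k(1/2;I,I)$. For $R\in M_n(\Z)$ let
\[
T_R=\begin{pmatrix}T_1&R/2\\R^\top/2&T_2\end{pmatrix},\qquad c(R)=2n-\operatorname{rank}T_R .
\]
Then $T_R\ge0$ if and only if $\frac12T_1^{-1/2}RT_2^{-1/2}$ has operator norm at most $1$. This happens for finitely many $R$. Let $\lambda_0>1$ be the least value of this norm for the other $R$.

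\begin{theorem}\label{thm3}
Let $n\ge1$, and let $\cP_{R,a}(s)$, $0\le a\le c(R)$, be the explicit functions \eqref{defP}.

\textup{(i)} For $n+1<\Re s<k-n-n^2$ we have the absolutely convergent expansion
\[
\cM_k(s;T_1,T_2)=\sum_{R\in M_n(\Z)}\sum_{a=0}^{c(R)}\cP_{R,a}(s).
\]

\textup{(ii)} If $T_R\ge0$, then $\cP_{R,a}$ has the meromorphic continuation \eqref{closed}, and $\sum_a\cP_{R,a}$ is holomorphic at $1/2$. Fix $s$ with $s=1/2$ or $2s\notin\Z$, and fix $1<\vartheta<\lambda_0+\sqrt{\lambda_0^2-1}$. Then
\[
\cM_k(s;T_1,T_2)=\sum_{T_R\ge0}\sum_{a=0}^{c(R)}\cP_{R,a}(s)+O(\vartheta^{-k}).
\]
\end{theorem}

Let $\psi=\Gamma'/\Gamma$, let $n_0\in\{0,1\}$ have the parity of $n$, and put
\[
\Lambda_k=\sum_{\mu=1}^n\psi(k-\mu+\tfrac12)+2\gamma+\tfrac12\psi(\tfrac14+\tfrac{n_0}2)-\tfrac12\log\pi-n\log2\pi=n\log k+O(1).
\]

\begin{cor}\label{cor4}
For $n\ge2$ we have
\[
\cM_k(1/2;T_1,T_2)=\Lambda_k\mathcal D(1/2)+\mathcal D'(1/2)+i^k\Big(\sum_R\alpha_R\cos\ell\theta_R\Big)\frac{\log k}{k^{n/2}}+O(k^{-n/2}),
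\]
where the sum is over the $R$ for which $T_R\ge0$ has rank $n+1$. The function $\mathcal D$ and the numbers $\alpha_R>0$ and $\theta_R\in[0,\pi/2)$ are independent of $k$, and are given in Section \ref{centre}. If $T_1=T_2$, then $\mathcal D(1/2)>0$. If $T_1=T_2=I$, then the sum over $R$ has a positive mean value over even $k$, so the order $k^{-n/2}\log k$ is attained in every degree $n\geq 2$.
\end{cor}

\subsection{Sketch of the proof}
The proof of \eqref{BD} in \cite{BD} combines an approximate functional equation with Kitaoka's formula \cite{Ki2} and bounds the off-diagonal terms. We instead compute exactly for large $\Re s$. Applying the Hecke series of $D(s,F)$ to the reproducing kernel gives a series resembling an Eisenstein series of degree $2n$. Poisson summation expresses its Fourier coefficients through Siegel series, Koecher zeta functions and Fourier transforms of matrix Bessel functions.

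The main analytic step is a recursion in the size of the matrices for these Fourier transforms (Lemma \ref{main}). It shows that the terms with indefinite $T_R$ are exponentially small, and it continues the other terms to all $s$. We then prove that the contribution of each semidefinite $T_R$ satisfies the functional equation of $D(s,F)$ on its own. The remainder therefore satisfies it too, and the Phragm\'en--Lindel\"of principle carries the exponential bound to the centre.

\subsection{Further results and remarks}
For $n=1$ an exact formula goes back to Zagier \cite{Za}. Balkanova and Frolenkov \cite{BF} obtained the secondary terms with an exponentially small error, and Liu \cite{Liu} found such terms independently. Theorem \ref{thm3} is the analogue of these results in higher degree.

Our kernel is a variant of the pullback construction of Garrett \cite{Ga} and B\"ocherer \cite{Bo1}, whose use for this problem is suggested in \cite[Section 1.3]{BD}. At critical integers, pullbacks with differential operators are known to give finite sums of Siegel series over $T_R\ge0$; see \cite{Bo2,IKK}. The central point is not of this kind.

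Hecke operators act on Fourier coefficients by finite linear combinations, so Theorem \ref{thm3} also evaluates the moment twisted by a fixed Hecke eigenvalue. We make no claim of uniformity in $T_1,T_2$.

\section{Notation and Preliminaries}

\subsection{General notation}
Implied constants may depend on $n,T_1,T_2$. We write $\|x\|$ for the operator norm, $S[Q]=Q^\top SQ$, and $\oplus$ for block diagonal sums. For a rational matrix $M$, the product of the denominators of its elementary divisors is $\den(M)$. We put
\[
\GR(s)=\pi^{-s/2}\Gamma(s/2),\qquad \zeta^*=\GR\zeta,\qquad \Gamma_j(s)=\pi^{j(j-1)/4}\prod_{\mu<j}\Gamma(s-\mu/2).
\]
Products over $\mu$ start at $\mu=0$ unless stated otherwise. When $s$ is present, we use the shifted variables
\[
w=s+\frac{n-1}2,\qquad\sigma=s+n,\qquad\text{so that}\quad k-\sigma=\ell-w .
\]

\subsection{The standard $L$-function}
Let $G(w)=(2\pi)^{-w}\Gamma(\ell+w)$ and
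\[
D_\infty(s)=\GR(s+n_0)\prod_{\mu<n}G(w-\mu).
\]
Note that $\Lambda_k=2\gamma+(D_\infty'/D_\infty)(1/2)$. For $k\ge n$ the function $s(1-s)D_\infty(s)D(s,F)$ is invariant under $s\mapsto1-s$ \cite{Bo1}, entire \cite{Mi}, and of finite order \cite{GL}. By \cite{Bo3}, for $\Re s>n+1$ we have
\begin{equation}\label{hecke}
\sum_{M\in\Sp_{2n}(\Z)\backslash\Sp_{2n}(\Q)}\frac{F|_kM}{\den(M)^{\sigma}}=\frac{D(s,F)}{\cZ(s)}F,\qquad \cZ(s)=\zeta(\sigma)\prod_{\mu=1}^n\zeta(2\sigma-2\mu).
\end{equation}

For $\Omega$ in the Siegel half space $\mathbb H_j$, Siegel's integral reads
\begin{equation}\label{siegel}
\det\Omega^{-k}=C_j\int_{H>0}(\det H)^{k-\frac{j+1}2}e(\tr H\Omega)\,d^*H,\qquad C_j=\frac{(2\pi i)^{jk}}{2^{j(j-1)/2}\Gamma_j(k)}.
\end{equation}
Here $d^*H=2^{j(j-1)/2}dH$ is dual to the entrywise measure on $\Sym_j(\R)$ under $e(\tr HS)$. With $J(M,Z)$ the automorphy factor and $k>2n$, the reproducing kernel \cite[\S6]{Kl} is
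\begin{equation}\label{bergman}
\sum_{M\in\Sp_{2n}(\Z)}\frac{J(M,Z)^{-k}}{\det(MZ+W)^{k}}=C_n\frac{2\Gamma_n(\ell)}{(4\pi)^{n\ell}}\sum_F\frac{F(Z)\overline{F(-\overline W)}}{\|F\|^2}.
\end{equation}
The constant is found by summing over translations with \eqref{siegel} and unfolding the resulting Poincar\'e series.

\subsection{Siegel series}
For half-integral $H$ of size $j$, the series
\[
b(H,\sigma)=\sum_{S\in\Sym_j(\Q/\Z)}\den(S)^{-\sigma}e(\tr HS)
\]
converges absolutely for $\Re\sigma>j+1$ and has an Euler product. We use two formulas of Kitaoka \cite{Ki1}. First, if $H\oplus0$ has size $j$, then
\begin{equation}\label{kit1}
b(H\oplus0,\sigma)=\frac{\zeta(\sigma-1)\zeta(2\sigma-j-1)}{\zeta(\sigma)\zeta(2\sigma-2)}\,b(H,\sigma-1).
\end{equation}
Second, if $H$ is non-singular of size $j$, the Euler factor at $p$ is
\begin{equation}\label{kit2}
(1-p^{-\sigma})\sum_{L}[L:\Z_p^j]^{j+1-2\sigma}(1+\chi p^{j-j_0/2-\sigma})\prod_{1\le\mu<j-j_0/2}(1-p^{2\mu-2\sigma}).
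\end{equation}
Here $L$ runs over the lattices containing $\Z_p^j$ on which the quadratic form $H$ is integral, and $j_0$ is the dimension of the quotient of $L/pL$ by the space of isotropic vectors in its radical. We set $\chi=0$ for odd $j_0$. For even $j_0$ we set $\chi=1$ if this quotient is hyperbolic or zero, and $\chi=-1$ otherwise.

For $H>0$ of size $j$ define
\[
\cL_H(v)=b(H,\sigma)\,\zeta(\sigma)\prod_{0<2\mu\le j}\zeta(2\sigma-2\mu)\quad\text{at}\quad\sigma=v+\frac{j+1}2 .
\]
For odd $j$ this is a Dirichlet polynomial. For even $j$ it is a Dirichlet polynomial times $L(v+\frac12,\chi_H)$, where $\chi_H$ is the character of $\Q(\sqrt{(-1)^{j/2}\det H})$. Katsurada's local functional equations \cite{Ka}, Hilbert reciprocity and the functional equation of $L(\cdot,\chi_H)$ give
\begin{equation}\label{kats}
\cL_H(-v)=(\det2H)^v\epsilon_j(v)\cL_H(v),
\end{equation}
where
\[
\epsilon_j(v)=\begin{cases}(-1)^{(j^2-1)/8}\,2^{-v},&j\text{ odd},\\
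(-1)^{j(j-2)/8}\,2(2\pi)^{-v-1/2}\Gamma(v+\frac12)\sin\frac\pi2(\frac{j+1}2-v),&j\text{ even}.\end{cases}
\]

\subsection{Koecher zeta functions}
Let $N$ be a Euclidean lattice of rank $c=a+m$, and let $d(\cdot)$ denote the Gram determinant. For $\Re z>c/2$ put
\[
E_a(N,z)=\sum_{N'}d(N')^{-z},\qquad E_a^*(N,z)=E_a(N,z)\prod_{\mu<m}\zeta^*(2z-\mu),
\]
where $N'$ runs over the primitive sublattices of rank $a$. Koecher's completed zeta function is $\Xi_m(N,z)=E_m(N,z)\prod_{\mu<m}\zeta^*(2z-\mu)$. By \cite[\S16]{Ma} it is meromorphic of finite order, with poles at most at $2z=\mu$ and $2z=c-\mu$ for $0\le\mu<m$. For the dual lattice it satisfies $\Xi_m(N^\vee,z)=d(N)^{m/2}\Xi_m(N,c/2-z)$.

Passing to annihilators shows that $E_a^*(N,z)=d(N)^{-z}\Xi_m(N^\vee,z)$. Hence for $a\ge m$ the function $E_a^*(N,z)$ is holomorphic at $z=a/2$, and
\begin{equation}\label{koe}
E_m^*(N,c/2-z)=d(N)^{z-m/2}E_a^*(N,z)\prod_{\mu<a-m}\zeta^*(2z+1-a+\mu).
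\end{equation}

\subsection{Special functions}
Let $1\le r\le n$. We use Herz's Bessel function \cite{He} in the form
\[
\cJ_r(X)=\frac{|\det(X/2)|^\ell}{\pi^{r^2/2}\Gamma_r(\ell+\frac12)}\int_{\|y\|<1}\det(1-y^\top y)^{\ell-r/2}e^{i\tr y^\top X}dy\qquad(X,y\in M_r(\R)).
\]
In particular $\cJ_1(t)=J_\ell(|t|)$. For $x\in M_r(\R)$ and
\begin{equation}\label{range}
r+\frac{n-1}2<\Re w<\ell
\end{equation}
we define
\[
\Psi_r(x;w)=\frac{i^{rk}(4\pi)^{rw}}{2^{r(n+3r-2)/2}\pi^{r(r-1)/2}}\int_{M_r(\R)}|\det X|^{-w}\cJ_r(X)e^{-i\tr x^\top X}dX,
\]
and we set $\Psi_0=1$. Both $\cJ_r$ and $\Psi_r$ depend only on the singular values of the matrix argument.

\begin{lemma}\label{arch}
Let $0\le r\le n$ and $j=n+r$. Divide $j\times j$ matrices into blocks of sizes $n-r,r,r$, and let $X(S)$ be the $(2,3)$ block of $S$. Put $H(x)=1_{n-r}\oplus\left(\begin{smallmatrix}1&x\\x^\top&1\end{smallmatrix}\right)$. If $\Omega\in\mathbb H_j$, $X(\Omega)=0$ and \eqref{range} holds, then
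\[
\int_{\Sym_j(\R)}|\det X(S)|^{\ell-w}\det(\Omega+S)^{-k}e(-\tr H(x)S)\,dS=C_n\,e(\tr\Omega)\Psi_r(x;w).
\]
This integral and the one defining $\Psi_r$ converge absolutely.
\end{lemma}

\begin{proof}
By Cauchy--Binet, every minor of $S$ is at most $|\det(S+i)|$ in absolute value. So the integrand is $\ll|\det(S+i)|^{-\Re w-(n+1)/2}$. This is integrable, because $\Re w+(n+1)/2>j$. For almost every $X=X(S)$, Fourier inversion in \eqref{siegel} evaluates the integral over the other entries of $S$ as
\[
2^{r^2}C_j\,e(\tr\Omega)|\det X|^{\ell-w}e(-2\tr x^\top X)\int_{\|y\|<1}\det(1-y^\top y)^{\ell-r/2}e(2\tr y^\top X)\,dy .
\]
Now replace $X$ by $X/4\pi$ and use $C_j/C_n=(2\pi i)^{rk}2^{-nr-r(r-1)/2}\pi^{-nr/2}/\Gamma_r(\ell+\frac12)$. Fubini's theorem gives the absolute convergence of $\Psi_r$.
\end{proof}

\begin{lemma}\label{bessel}
Let $r\ge2$. For $\xi\in\R^{r-1}$ with $|\xi|<1$ put $\rho=(1-|\xi|^2)^{1/2}$ and $A_\xi=(1-\xi\xi^\top)^{1/2}$. Then for $X'\in M_{r-1}(\R)$,
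\[
\cJ_r\begin{pmatrix}X'&u\\0&t\end{pmatrix}=\pi^{1-r}\int_{|\xi|<1}e^{i\xi^\top u}J_\ell(\rho|t|)\cJ_{r-1}(A_\xi X')\,d\xi .
\]
\end{lemma}

\begin{proof}
We use the standard parametrization of contractions (cf.\ \cite{DKW}), obtained by taking Schur complements:
\[
y=\begin{pmatrix}A_\xi y_1&\xi\\-\tau\xi^\top y_1+(1-\tau^2)^{1/2}y_2(1-y_1^\top y_1)^{1/2}&\rho\tau\end{pmatrix}.
\]
Here the column $\xi$, the scalar $\tau$, the square matrix $y_1$ and the row $y_2$ all have norm less than $1$. We have
\begin{align*}
\det(1-y^\top y)&=\rho^2(1-\tau^2)\det(1-y_1^\top y_1)(1-|y_2|^2),\\
dy&=\rho^r(1-\tau^2)^{(r-1)/2}\det(1-y_1^\top y_1)^{1/2}\,d\xi\,d\tau\,dy_1\,dy_2 .
\end{align*}
The phase is $\tr(y_1^\top A_\xi X')+\xi^\top u+\tau\rho t$. The integrals over $\tau$ and $y_1$ give the two Bessel functions, and the integral over $y_2$ equals $\pi^{(r-1)/2}\Gamma(\ell+1-\frac r2)/\Gamma(\ell+\frac12)$. Collecting the constants proves the lemma.
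\end{proof}

We next record the case $r=1$, in which
\[
\Psi_1(y;w)=i^k2^{(1-n)/2}(4\pi)^w\int_0^\infty t^{-w}J_\ell(t)\cos(yt)\,dt .
\]
Define $\Phi_1(y;w)={}_2F_1(\frac{1-w+\ell}2,\frac{1-w-\ell}2;\frac12;y^2)$ and
\[
g(w)=i^k2^{\frac{1-n}2}(2\pi)^w\frac{\Gamma(\frac{\ell+1-w}2)}{\Gamma(\frac{\ell+1+w}2)},\qquad
h(w)=2^{w-\frac{n-1}2}\sin\Big(\frac\pi2\Big(w+\frac{n+1}2\Big)\Big)\frac{G(1-w)}{G(w)} .
\]
The Weber--Schafheitlin integral \cite[6.699.2]{GR} and Gauss's value of ${}_2F_1$ at $1$ give
\begin{equation}\label{rank1}
\Psi_1(y;w)=g(w)\Phi_1(y;w)\quad(|y|<1),\qquad\Psi_1(1;w)=\GR(2w-1)h(w).
\end{equation}
Write $\Phi_1(\sin\theta;w)=(\cos\theta)^{w-1}U_w(\theta)$. The hypergeometric equation becomes $U_w''+\ell^2U_w=w(w-1)U_w/\cos^2\theta$, so
\begin{equation}\label{volterra}
U_w(\theta)=\cos\ell\theta+\frac{w(w-1)}\ell\int_0^\theta\frac{\sin\ell(\theta-t)}{\cos^2t}U_w(t)\,dt .
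\end{equation}
Thus $U_w=U_{1-w}$. By Gronwall's inequality, $U_w(\theta)\ll e^{O(|w|^2)}$ uniformly in $k$, for $\theta$ in a compact subset of $(-\pi/2,\pi/2)$.

\begin{lemma}\label{main}
Let $w$ satisfy \eqref{range}, and put $\vartheta(\lambda)=\lambda+\sqrt{\lambda^2-1}$.

\textup{(a)} If $\|x\|>1$, then $\Psi_r(x;w)\ll_{\Re w}e^{\pi|\Im w|/2}\vartheta(\|x\|)^{\Re w-\ell}$.

\textup{(b)} We have $\Psi_r(\tilde x\oplus1;w)=\GR(2w-r)h(w)\Psi_{r-1}(\tilde x;w-1)$.

\textup{(c)} If $\|x\|<1$, then
\[
\Psi_r(x;w)=\kappa_r\Phi_r(x;w)\prod_{\mu<r}g(w-\mu),\qquad\kappa_r=\prod_{\mu=1}^r\GR(\mu)^{-1},
\]
where $\Phi_0=1$ and $\Phi_r$ is given for $r\ge2$ by \eqref{recPhi} below. The function $\Phi_r$ is entire in $w$. It is $\ll e^{O(|w|^2)}$, uniformly in $k$ and locally uniformly in $x$.

\textup{(d)} If $\|x\|<1$, then $\Phi_r(x;w)=\det(1-x^\top x)^{w-r/2}\Phi_r(x;r-w)$ for all $w\in\mathbb C$.
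\end{lemma}

Part (d) has the shape of Euler's transformation for the hypergeometric function of matrix argument \cite{He}. We prove it directly.

\begin{proof}
For $r=1$ only (a) remains. For $y>1$, rotating the contour gives
\[
\int_0^\infty t^{-w}J_\ell(t)\cos(yt)\,dt=\cos\frac{\pi(\ell+1-w)}2\int_0^\infty t^{-w}I_\ell(t)e^{-yt}dt .
\]
The part $t\ge1$ of the last integral is at most $\int_0^\infty I_\ell(t)e^{-yt}dt/t=\vartheta(y)^{-\ell}/\ell$. For $t\le1$ we have $I_\ell(t)\ll(t/2)^\ell/\Gamma(\ell+1)$, so that part is $\ll y^{\Re w}(2y)^{-\ell}$. Since $y\le\vartheta(y)\le2y$, this proves (a).

Now let $r\ge2$. We may take $x=\tilde x\oplus\lambda$ diagonal, with $\lambda$ any of its singular values. Let $\nu=(\nu',\nu_r)$ run over $S^{r-1}$ with its probability measure, and let $O_\nu$ be an orthogonal matrix with last column $\nu$. Then
\[
O_\nu^\top x=\begin{pmatrix}x'&\xi_1\\\xi_2^\top&\lambda\nu_r\end{pmatrix},\quad
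|\xi_1|=\lambda|\nu'|,\quad\xi_2=\tilde x\nu',\quad x'^\top x'=\tilde x^2-\xi_2\xi_2^\top,\quad x'^\top\xi_1=-\lambda\nu_r\xi_2 .
\]
In the definition of $\Psi_r$ substitute $X=O_\nu\left(\begin{smallmatrix}X'&u\\0&t\end{smallmatrix}\right)$, so that $dX=\GR(r)^{-1}|\det X'|\,dX'\,du\,dt\,d\nu$. The integrand in Lemma \ref{bessel}, extended by zero, is continuous in $\xi$. Hence by Fourier inversion the $u$-integral selects $\xi=\xi_1$. Rescaling $t$ and $X'$ gives
\begin{equation}\label{rec}
\Psi_r(x;w)=\frac1{\GR(r)}\int_{\lambda|\nu'|<1}\rho^{2w-r-1}\Psi_1(\lambda\nu_r/\rho;w)\Psi_{r-1}(y;w-1)\,d\nu,
\end{equation}
where $\rho^2=1-\lambda^2|\nu'|^2$ and $y=A_{\xi_1}^{-1}x'$. The relations above show that
\[
y^\top y=\tilde x^2-\rho^{-2}(1-\lambda^2)\xi_2\xi_2^\top .
\]

(a) From $|J_\ell(t)|\le\min(1,t^\ell)$ we get $\Psi_1\ll1$. Then \eqref{rec} gives $\Psi_r\ll1$ by induction, uniformly in $x$, $k$ and $\Im w$. If $\lambda=\|x\|>1$, then $\rho\le|\nu_r|$. So we can insert the case $r=1$ of (a), at an argument of size at least $\lambda$, into \eqref{rec}.

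(b) For $\lambda=1$ we have $\rho=|\nu_r|$ and $y^\top y=\tilde x^2$. The claim follows from \eqref{rank1} and
\[
\int|\nu_r|^{2w-r-1}d\nu=\frac{\GR(r)\GR(2w-r)}{\GR(2w-1)} .
\]

(c) Substitute $\tau=(\sqrt{1-\lambda^2}\,\nu',\nu_r)/\rho\in S^{r-1}$ in \eqref{rec}. Then $d\tau=(1-\lambda^2)^{(r-1)/2}\rho^{-r}d\nu$ and $\rho^2=(1-\lambda^2)/(1-\lambda^2\tau_r^2)$. Using (d) for $r=1$, we obtain the stated factorization with
\begin{equation}\label{recPhi}
\Phi_r(x;w)=(1-\lambda^2)^{w-r/2}\int_{S^{r-1}}\Phi_1(\lambda\tau_r;1-w)\Phi_{r-1}(y_\tau;w-1)\,d\tau,
\end{equation}
where $y_\tau^\top y_\tau=\tilde x(1-\tau'\tau'^\top)\tilde x$. Both arguments have norm at most $\|x\|$, so the remaining claims follow by induction.

(d) Substitute instead $X=O_\nu\left(\begin{smallmatrix}X'&0\\u^\top&t\end{smallmatrix}\right)$, so that $dX=\GR(r)^{-1}|t|^{r-1}dX'\,du\,dt\,d\nu$, and use the transpose of Lemma \ref{bessel}. The $u$-integral now selects $\xi=\xi_2$. With $\rho^2=1-|\xi_2|^2$ and $y=x'A_{\xi_2}^{-1}$ we get
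\[
\Phi_r(x;w)=\int\rho^{2w-2r+1}\Phi_1(\lambda\nu_r/\rho;w-r+1)\Phi_{r-1}(y;w)\,d\nu .
\]
Put $B=(1-\tilde x^2)^{1/2}$ and $\tau=(B\nu',\nu_r)/\rho\in S^{r-1}$, so that $d\tau=\rho^{-r}\det B\,d\nu$. The matrix $1-y^\top y=A_{\xi_2}^{-1}B^2A_{\xi_2}^{-1}$ has determinant $\rho^{-2}\det B^2$. It is conjugate to $BA_{\xi_2}^{-2}B=1-y_\tau^\top y_\tau$. So (d) for $r-1$ gives
\[
\Phi_r(x;w)=(\det B)^{2w-r}\int\Phi_1(\lambda\tau_r;w-r+1)\Phi_{r-1}(y_\tau;r-1-w)\,d\tau .
\]
This integral is the one in \eqref{recPhi} at $r-w$, which proves (d).
\end{proof}

\section{The exact formula}

For $R\in M_n(\Z)$ let $N_R\subset\Z^n\oplus\Z^n$ be the radical of $T_R$. It has rank $c=c(R)$, and we give it the positive definite form $(u_1,u_2)\mapsto u_1T_1u_1^\top$. Let $H_R$ be the form induced by $T_R$ on $\Z^{2n}/N_R$. The matrix $\frac12T_1^{-1/2}RT_2^{-1/2}$ has the singular value $1$ exactly $c$ times. Let $x_R$ be the diagonal matrix of its other $q=n-c$ singular values. For $0\le a\le c$ put
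\[
m=c-a,\qquad r=n-a,\qquad z=w-\frac r2=s+\frac{a-1}2,
\]
and define
\begin{equation}\label{defP}
\cP_{R,a}(s)=(\det T_1T_2)^{(w-r)/2}\,\cZ(s)\,b(H_R\oplus0_m,\sigma)\,E_a(N_R,z)\,\Psi_r(x_R\oplus1_m;w).
\end{equation}

We now prove Theorem \ref{thm3}(i), so let $n+1<\Re s<k-n-n^2$. The factors in front of $\Psi_r$ are bounded independently of $R$ and $\Im s$. For $E_a$ this is because it is a subseries of $E_a(\Z^{2n},z)$ for the form $\frac12(T_1\oplus T_2)$. Lemma \ref{main}(a) therefore gives
\begin{equation}\label{indef}
\cP_{R,a}(s)\ll_{\Re s} e^{\pi|\Im s|/2}\vartheta(\|x_R\|)^{\Re w-\ell}\qquad\text{if $T_R$ is indefinite}.
\end{equation}
As $\ell-\Re w>n^2$, the sum over $R$ converges absolutely.

\subsection{The kernel}
Let
\[
K(Z,W)=\sum_{M\in\Sp_{2n}(\Q)}\den(M)^{-\sigma}\det(MZ+W)^{-k}J(M,Z)^{-k}.
\]
By \eqref{hecke} and \eqref{bergman}, the coefficient of $e(\tr(T_1Z+T_2W))$ in $K$ is
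\begin{equation}\label{spectral}
C_n(\det T_1T_2)^{\ell/2}\cM_k(s;T_1,T_2)/\cZ(s).
\end{equation}

For a pair $(C,D)$ of $2n\times2n$ matrices, let $P(C,D)$ be the determinant formed by the last $n$ columns of $C$ and the last $n$ columns of $D$. To $M=\left(\begin{smallmatrix}M_1&M_2\\M_3&M_4\end{smallmatrix}\right)$ attach
\[
C=\begin{pmatrix}M_1&-1\\M_3&0\end{pmatrix},\qquad D=\begin{pmatrix}M_2&0\\M_4&1\end{pmatrix}.
\]
Then $CD^\top$ is symmetric exactly when $M$ is symplectic, and
\[
\det(C(Z\oplus W)+D)=\det(MZ+W)J(M,Z).
\]
This identifies $\Sp_{2n}(\Q)$ with the rational symmetric pairs with $P\ne0$, modulo $\mathrm{GL}_{2n}(\Q)$. To make the pair integral and coprime, we multiply it by a basis of $\{u\in\Z^{2n}:uM\in\Z^{2n}\}$. This lattice has index $\den(M)$, so afterwards $|P|=\den(M)$. Hence
\[
K(Z,W)=\sum_{\{C,D\}}|P(C,D)|^{k-\sigma}\det(C(Z\oplus W)+D)^{-k},
\]
summed over the classes of coprime symmetric pairs of size $2n$. By Cauchy--Binet, $|P(C,D)|\le|\det(Ci+D)|$. So the series is majorized by a Siegel Eisenstein series with exponent $\Re\sigma>2n+1$, and it converges absolutely.

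We now use Siegel's parametrization of these pairs \cite[\S11]{Ma}. The classes with $\operatorname{rank}C=j$ correspond to a primitive $2n\times j$ matrix $Q=\binom{Q_1}{Q_2}$ modulo $\mathrm{GL}_j(\Z)$ together with $S\in\Sym_j(\Q)$. Under this correspondence
\[
\det(C\Omega+D)=\pm\den(S)\det(\Omega[Q]+S)
\]
for every square matrix $\Omega$. Taking $\Omega=\left(\begin{smallmatrix}0&0\\t1_n&0\end{smallmatrix}\right)$ shows that $P(C,D)=\pm\den(S)P_Q(S)$, where $P_Q(S)$ is the coefficient of $t^n$ in $\det(S+tQ_2^\top Q_1)$. This vanishes unless $Q_1$ and $Q_2$ have rank $n$. We may thus write $j=n+r$ with $0\le r\le n$, and
\begin{equation}\label{KQ}
K(Z,W)=\sum_{r,Q}\sum_{S\in\Sym_j(\Q)}\frac{f_Q(S)}{\den(S)^{\sigma}},\qquad f_Q(S)=\frac{|P_Q(S)|^{\ell-w}}{\det(Z[Q_1]+W[Q_2]+S)^{k}} .
\end{equation}

\subsection{Poisson summation}
Fix $Q$, and let $V_1,V_2\subset\R^j$ be the row spaces of $Q_1,Q_2$. Their intersection has dimension $a=n-r$. Let the rows of $B\in\mathrm{GL}_j(\R)$ be a basis of $V_1\cap V_2$, followed by $r$ vectors completing it to a basis of $V_1$, and $r$ vectors completing it to a basis of $V_2$. Then $Q_\mu=U_\mu\Pi_\mu B$ for $\mu=1,2$, with $U_\mu\in\mathrm{GL}_n(\R)$ and coordinate projections $\Pi_\mu$. Laplace expansion gives
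\begin{equation}\label{PQ}
|P_Q(S[B])|=(\det B)^2\,|\det U_1U_2|\,|\det X(S)| .
\end{equation}
In particular $P_Q$ is invariant under translation by $Y_1[Q_1]+Y_2[Q_2]$ for real symmetric $Y_1,Y_2$. Therefore $\hat f_Q(H)=\int f_Q(S)e(-\tr HS)\,dS$ has frequency $(Q_1HQ_1^\top,Q_2HQ_2^\top)$ in $(\Re Z,\Re W)$.

We need only the half-integral $H$ for which this frequency is $(T_1,T_2)$, that is, $QHQ^\top=T_R$ for some $R$. The pairs $(Q,H)$ of this kind correspond bijectively to the pairs $(R,N')$, where $N'\subset N_R$ is primitive of rank $a$. Namely, $N'$ is the kernel of $u\mapsto uQ$ on $\Z^{2n}$. The form $H$ is equivalent to $H_R\oplus0_m$.

Given $H$, choose $B$ so that the bases of $V_1$ and $V_2$ are orthonormal for $H$. Then $BHB^\top=H(x)$ for some $x$, and
\[
U_\mu U_\mu^\top=T_\mu,\qquad R/2=U_1(1_a\oplus x)U_2^\top .
\]
So $x$ has the singular values of $x_R\oplus1_m$. Moreover
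\begin{equation}\label{detB}
(\det B)^2=d(N')/\det T_1T_2 .
\end{equation}
To see this, let $e_\mu,e'_\mu$ be the rows of $U_1^{-1},U_2^{-1}$. The vectors $(e_\mu,-e_\mu')$ for $\mu\le a$, $(e_\mu,0)$ for $\mu\le n$, and $(0,e'_\mu)$ for $\mu>a$ have determinant $\pm(\det T_1T_2)^{-1/2}$. The first $a$ of them form an orthonormal basis of $N'\otimes\R$, and $Q$ maps the others to the rows of $B$.

Substitute $S\mapsto S[B]$, with Jacobian $|\det B|^{j+1}$. By \eqref{PQ}, Lemma \ref{arch} and $j+1-2\sigma=r-2w$, we find
\[
\hat f_Q(H)=C_n\,e(\tr(T_1Z+T_2W))\,|\det B|^{r-2w}(\det T_1T_2)^{(\ell-w)/2}\,\Psi_r(x_R\oplus1_m;w).
\]
The $(T_1,T_2)$ component of $\sum_{S'\in\Sym_j(\Z)}f_Q(S+S')$ is continuous in $S$. Its Fourier series $\sum_H\hat f_Q(H)e(\tr HS)$ converges absolutely by Lemma \ref{main}(a), and so represents it everywhere. Summing against $\den(S)^{-\sigma}$ in \eqref{KQ} produces $b(H,\sigma)$. By \eqref{detB}, summing over $N'$ produces $E_a(N_R,z)$. Comparison with \eqref{spectral} proves Theorem \ref{thm3}(i).

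For later use, we note that \eqref{detB} with $N'=N_R$ gives
\begin{equation}\label{detH}
d(N_R)\det H_R=\det(T_1T_2)\det(1-x_R^2).
\end{equation}

\section{The semidefinite and the indefinite terms}

\subsection{The semidefinite terms}
Let $T_R\ge0$, so that $H_R>0$ and $\|x_R\|<1$. Put
\[
\delta=a-m,\qquad v=s+\frac{\delta-1}2=z-\frac m2=w-m-\frac q2 .
\]
Let $\cZ_\delta(s)=\prod_{0\le2\mu<\delta}\zeta(2s+2\mu)$ for $\delta\ge0$, and $\cZ_\delta(s)=\prod_{0<2\mu\le-\delta}\zeta(2s-2\mu)^{-1}$ for $\delta<0$. Applying \eqref{kit1} $m$ times gives
\[
\cZ(s)b(H_R\oplus0_m,\sigma)=\cZ_\delta(s)\cL_{H_R}(v)\prod_{\mu<m}\zeta(2z-\mu).
\]
Applying Lemma \ref{main}(b) $m$ times, and then (c), we obtain
\begin{equation}\label{closed}
\begin{split}
\cP_{R,a}(s)={}&\kappa_q(\det T_1T_2)^{(w-r)/2}\cZ_\delta(s)\cL_{H_R}(v)E_a^*(N_R,z)\\
&\times\Phi_q(x_R;w-m)\prod_{\mu<m}h(w-\mu)\prod_{m\le\mu<r}g(w-\mu).
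\end{split}
\end{equation}
This is meromorphic on $\mathbb C$.

\begin{lemma}\label{FE}
If $T_R\ge0$ and $a+m=c(R)$, then $D_\infty(s)\cP_{R,a}(s)=D_\infty(1-s)\cP_{R,m}(1-s)$.
\end{lemma}

\begin{proof}
We may assume $a\ge m$. The involution $(s,a,m)\mapsto(1-s,m,a)$ sends $v$ to $-v$, $z$ to $c/2-z$, and $w-\mu$ to $1-(w-(n-1-\mu))$. By the duplication formula, $2^{-w}G(w)g(w)$ is a constant multiple of $\Gamma(\frac{\ell+w}2)\Gamma(\frac{\ell+1-w}2)$, so it is invariant under $w\mapsto1-w$. Together with Lemma \ref{main}(d), this shows that
\[
\frac{\Phi_q(x_R;v+q/2)}{\det(1-x_R^2)^{v/2}}\prod_{\mu<m}G(1-w+\mu)\prod_{m\le\mu<r}2^{\mu-w}G(w-\mu)g(w-\mu)\prod_{r\le\mu<n}G(w-\mu)
\]
is invariant under the involution. Divide $D_\infty\cP_{R,a}$ by this expression. By \eqref{closed} and \eqref{detH}, the quotient is a constant depending only on $R$ times
\[
V=\GR(s+n_0)\big(4^qd(N_R)\det H_R\big)^{v/2}\cL_{H_R}(v)\cZ_\delta(s)E_a^*(N_R,z)\prod_{\mu<m}2^{s-\mu}\sin\tfrac\pi2(s+n-\mu).
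\]
Let $V'$ be the image of $V$ under the involution, and let $j=2n-c$ be the size of $H_R$. We have $\GR(s+n_0)/\GR(1-s+n_0)=\epsilon_{2n}(s-\frac12)$. So \eqref{kats}, \eqref{koe} and $\zeta^*(s)=\zeta^*(1-s)$ give
\begin{multline*}
\frac{V'}V=\frac{2^{cv}\epsilon_j(v)}{\epsilon_{2n}(s-\frac12)}\cdot
\frac{\prod_{\mu<a}2^{1-s-\mu}\sin\frac\pi2(1-s+n-\mu)}{\prod_{\mu<m}2^{s-\mu}\sin\frac\pi2(s+n-\mu)}\\
\times\prod_{0\le2\mu<\delta}\GR(2s+2\mu)\prod_{0<2\mu\le\delta}\GR(2-2s-2\mu).
\end{multline*}
The right side depends only on $n,s,a,m$, and it equals $1$ for $a=m=0$. Passing from $(a,0)$ to $(a+1,0)$ multiplies it by
\[
2\sin\tfrac\pi2(\tfrac{j+1}2-v)\,\frac{\epsilon_{j-1}(v+\frac12)}{\epsilon_j(v)}\times\begin{cases}\GR(2v+1),&j\text{ even},\\\GR(-2v),&j\text{ odd}.\end{cases}
\]
This factor is $1$. For even $j$ that is the definition of $\epsilon_j$, and for odd $j$ it follows from $\Gamma(v+1)\Gamma(-v)=-\pi/\sin\pi v$. Passing from $(a,m)$ to $(a+1,m+1)$ multiplies the right side by
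\[
\frac{\epsilon_{j-2}(v)\sin\frac\pi2(\frac{j+1}2-v)}{\epsilon_j(v)\sin\frac\pi2(\frac{j+1}2+v)},
\]
which is $1$ by the definition of $\epsilon_j$. These two steps reach every pair with $a\ge m$. Hence $V'=V$.
\end{proof}

Suppose that $a\ge m$. At $s=1/2$ we have $z=a/2$ and $v=\delta/2$, and $v$ is an integer if $H_R$ has even size. So the only factor of \eqref{closed} that can be singular there is $\zeta(2s)$, which occurs when $a>m$. In that case write $\cP_{R,a}(s)=\zeta(2s)\cQ_{R,a}(s)$. By Lemma \ref{FE}, the function $\cP_{R,a}+\cP_{R,m}$ is holomorphic at $1/2$, and
\begin{equation}\label{pair}
(\cP_{R,a}+\cP_{R,m})(1/2)=\Lambda_k\cQ_{R,a}(1/2)+\cQ_{R,a}'(1/2).
\end{equation}

\subsection{The indefinite terms}
We complete the proof of Theorem \ref{thm3}(ii). Let
\[
\mathcal E(s)=\cM_k(s;T_1,T_2)-\sum_{T_R\ge0}\sum_a\cP_{R,a}(s).
\]
By Lemma \ref{FE}, $D_\infty\mathcal E$ is invariant under $s\mapsto1-s$. Fix $A>n+1$ so large that the strip $|\Re s-\frac12|\le A$ contains the given point, and let $k$ be large.

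In this strip the poles of $D_\infty\mathcal E$ lie in $\frac12\Z\setminus\{\frac12\}$, and their orders are bounded in terms of $n$. Away from them its growth is of finite order. Both statements follow from \eqref{closed} for the terms with $a\ge m$, and from Lemma \ref{FE} for the others. Choose a polynomial $p$, independent of $k$ and with zeros only in $\frac12\Z\setminus\{\frac12\}$, that removes the poles.

On $\Re s=\frac12+A$, part (i) and \eqref{indef} give $\mathcal E(s)\ll e^{\pi|\Im s|/2}\vartheta(\lambda_0)^{-k}$. Also $|D_\infty(s)|\le D_\infty(\frac12+A)\ll k^{nA}D_\infty(\frac12)$ there. Hence
\[
p(s)e^{(s-1/2)^2}D_\infty(s)\mathcal E(s)\ll k^{nA}D_\infty(\tfrac12)\vartheta(\lambda_0)^{-k}
\]
on the right edge of the strip. The same bound holds on the left edge by symmetry, and in the whole strip by Phragm\'en--Lindel\"of. At the given point we have $p(s)\ne0$ and $D_\infty(\frac12)/D_\infty(s)\ll k^{nA}$. This proves Theorem \ref{thm3}. \qed

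\subsection{The central point}\label{centre}
We prove Corollary \ref{cor4}. By Theorem \ref{thm3} it suffices to consider \eqref{pair} for $a>m$, and $\cP_{R,a}(1/2)$ for $a=m$.

The terms with $r=0$ have $a=c=n$. By \eqref{detH} they contribute $\Lambda_k\mathcal D(1/2)+\mathcal D'(1/2)$, where
\[
\mathcal D(s)=\prod_{0<2\mu<n}\zeta(2s+2\mu)\sum_{c(R)=n}\Big(\frac{\det H_R}{\sqrt{\det T_1T_2}}\Big)^{w}\cL_{H_R}(w).
\]
By \eqref{kit2}, every Euler factor of $\cL_H$ is positive at real $\sigma>j-1$, where $j$ is the size of $H$. We use this at $\sigma=n+\frac12$ with $j=n$ or $n+1$, where the Euler product converges absolutely. It gives $\mathcal D(1/2)>0$ when $T_1=T_2$, because $R=2T_1$ then occurs.

Now let $r\ge1$. For bounded $w$, Stirling's formula gives $g(w)\ll\ell^{-\Re w}$ and $h(w)\ll\ell^{1-2\Re w}$. So for $|s-\frac12|\le1/\log k$ the second line of \eqref{closed} is $O(k^{-\beta})$, where
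\[
2\beta=r(n-r+1)+m(n-m-1).
\]
The first line is independent of $k$. If $a=m$, then $2\beta\ge n$, and the term is $O(k^{-n/2})$. If $a>m$, then $r<n$, and $2\beta\ge n+1$ unless $(r,m)=(1,0)$. Apart from that case, Cauchy's estimate shows that \eqref{pair} is $O(k^{-(n+1)/2}\log k)$.

If $(r,m)=(1,0)$, then $T_R$ has rank $n+1$, and we write $x_R=\sin\theta_R$. We have
\[
g(n/2)=i^k2^{(1-n)/2}(4\pi/\ell)^{n/2}(1+O(1/k)),\qquad(g'/g)(n/2)=-\log k+O(1).
\]
Together with \eqref{volterra}, this shows that \eqref{pair} equals $i^k\alpha_R\cos(\ell\theta_R)k^{-n/2}\log k+O(k^{-n/2})$, where
\[
\alpha_R=(n-1)(4\pi)^{n/2}\frac{(\cos^2\theta_R\det T_1T_2)^{(n-2)/4}}{(2d(N_R))^{(n-1)/2}}\,\cL_{H_R}\Big(\frac{n-1}2\Big)\prod_{0<2\mu<n-1}\zeta(1+2\mu)>0 .
\]
Finally, $\cos\ell\theta$ has mean zero over even $k$ if $0<\theta<\pi/2$. For $T_1=T_2=I$ the matrix $R=\operatorname{diag}(2,\dots,2,0)$ has $\theta_R=0$. This proves Corollary \ref{cor4}. \qed

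\section{Degree two and the contribution of the lifts}

From now on $n=2$ and $T_1=T_2=I$. Then $T_R\ge0$ means $\|R\|\le2$. Such an $R$ either has all entries in $\{0,\pm1\}$, or is $\operatorname{diag}(2,t)$ with $t\in\{0,1,2\}$, up to signed permutations of rows and columns. Every other $R$ has $\|R\|\ge\sqrt5$. Thus $\vartheta(\lambda_0)=(1+\sqrt5)/2>1.6$. In each semidefinite case $2H_R$ is the Gram matrix of a root lattice. We note the values
\[
g(0)=i^k/\sqrt2,\qquad g(1)=2\sqrt2\pi i^k/\ell,\qquad h(1)=-2\pi/\ell,\qquad\kappa_2=\pi .
\]

\subsection{The rank two terms}
There are eight matrices $R$ for which $T_R$ has rank two. Each has $H_R=I$ and $N_R\cong\Z^2$ with the standard form. We have $\cL_I(v)=L(v+\frac12,\chi_{-4})$ and $E_1^*(\Z^2,z)=2\GR(2z)\zeta(z)L(z,\chi_{-4})$. So \eqref{closed} gives
\[
\cQ_{R,2}(s)=L(s+1,\chi_{-4}),\qquad\cP_{R,1}(1/2)=-\frac{4\pi}\ell\zeta(1/2)L(1/2,\chi_{-4})^2 .
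\]

\subsection{The rank three terms}
Up to signed permutations there are three types.
\[
\begin{array}{c|c|c|c|c|c}
R&\text{number}&\text{lattice}&d(N_R)&x_R&\cL_{H_R}(v)\\\hline
\operatorname{diag}(2,0)&8&A_1^3&1&0&1-4^{-v}\\
\operatorname{diag}(2,1)&16&A_2A_1&1&1/2&1-3^{-v}\\
\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)&8&A_3&2&0&1-2^{-v}
\end{array}
\]
The last column follows from \eqref{kit2}. The lattices are maximal, and at the one bad prime $(j_0,\chi)$ equals $(1,0)$, $(2,-1)$, $(2,-1)$ respectively. Hence $\frac18\sum_R\cQ_{R,1}(s)=g(s+\frac12)\Theta(s)$, where
\[
\Theta(s)=1+2^{-s}-2\cdot4^{-s}+2(1-3^{-s})\Phi_1(\tfrac12;s+\tfrac12).
\]

\subsection{The rank four terms}
There are six types. We write $x_R=\operatorname{diag}(\sin\theta_1,\sin\theta_2)$.
\[
\begin{array}{c|c|c|c|c}
R&\text{number }n_R&\text{lattice}&(\theta_1,\theta_2)&\cL_{H_R}(0)\\\hline
0&1&A_1^4&(0,0)&(1-\sqrt2)\zeta(1/2)\\
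\operatorname{diag}(1,0)&8&A_2A_1^2&(\pi/6,0)&L(1/2,\chi_{12})\\
\operatorname{diag}(1,1)&8&A_2^2&(\pi/6,\pi/6)&(2-4/\sqrt3)\zeta(1/2)\\
\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)&16&A_3A_1&(\pi/4,0)&L(1/2,\chi_8)\\
\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)&32&A_4&(3\pi/10,\pi/10)&L(1/2,\chi_5)\\
\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)&8&D_4&(\pi/4,\pi/4)&(2-3/\sqrt2)\zeta(1/2)
\end{array}
\]
To check the last column, put $Y=p^{-v-1/2}$. In \eqref{kit2}, a lattice with $j_0=4,3,2,1$ contributes
\[
(1-\chi Y)^{-1},\qquad1,\qquad1+\chi pY,\qquad1-p^2Y^2
\]
respectively to the Euler factor of $\cL_H(v)$, multiplied by its index to the power $-2v$. The lattices of discriminant $12,8,5$ are maximal and have $j_0=3$ at the bad primes. The lattices $A_2^2$ and $D_4$ are maximal and have $(j_0,\chi)=(2,-1)$ at $p=3$ and $p=2$ respectively. Finally $A_1^4$ has $j_0=1$ at $p=2$, and its only proper even overlattice is $D_4$.

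Each such $R$ gives $\cP_{R,0}(1/2)=2\pi^2\ell^{-1}\cL_{H_R}(0)\Phi_2(x_R;1)$. By \eqref{volterra} we have $\Phi_1(\sin\phi;0)=\cos(\ell\phi)/\cos\phi$. So \eqref{recPhi} becomes
\begin{equation}\label{Phi2}
\Phi_2(x_R;1)=\frac1{4\pi}\sum_\pm\int_0^{2\pi}\frac{\cos\ell(\phi_1\pm\phi_2)}{\cos\phi_1\cos\phi_2}\,dt,\qquad\phi_\mu=\arcsin(\sin\theta_\mu\cos t).
\end{equation}

\subsection{The asymptotic expansion}\label{expansion}
Put $\cQ(s)=L(s+1,\chi_{-4})+g(s+\frac12)\Theta(s)$. Theorem \ref{thm3} and \eqref{pair} give the closed formula
\begin{equation}\label{closed2}
\begin{split}
\cM_k={}&\Lambda_k\cQ(1/2)+\cQ'(1/2)-\frac{4\pi}\ell\zeta(1/2)L(1/2,\chi_{-4})^2\\
&+\frac{\pi^2}{4\ell}\sum_Rn_R\cL_{H_R}(0)\Phi_2(x_R;1)+O(1.6^{-k}),
\end{split}
\end{equation}
where $R$ runs over the six rows of the last table.

It remains to expand each term. Using $\psi(1/4)=-\gamma-\frac\pi2-3\log2$ and Stirling's series, we get
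\begin{align*}
\Lambda_k&=2\log\ell+\tfrac32\gamma-\tfrac\pi4-\tfrac72\log2-\tfrac52\log\pi+O(\ell^{-2}),\\
(g'/g)(1)&=\log(4\pi/\ell)+O(\ell^{-2}).
\end{align*}
Both error terms have complete expansions in powers of $1/\ell$. By \eqref{volterra} we have $\Phi_1(\sin\theta;1)=\cos\ell\theta$, so $g(1)\Theta(1/2)=\alpha(k)/\ell$ exactly. Also
\[
\partial_w\Phi_1(\sin\theta;w)\big|_{w=1}=\log(\cos\theta)\cos\ell\theta+\frac1{2\ell}\int_0^\theta\frac{\sin\ell\theta+\sin\ell(\theta-2t)}{\cos^2t}\,dt .
\]
Repeated integration by parts expands this in powers of $1/\ell$, with coefficients that are linear combinations of $e^{\pm i\ell\theta}$. We need it at $\theta=\pi/6$.

In \eqref{Phi2}, a sign with $\theta_1\pm\theta_2=0$ contributes exactly $1/(2\cos\theta_1)$. For any other sign, $\phi_1\pm\phi_2$ has positive derivative as a function of $\cos t$. Its only stationary points are then $t=0$ and $t=\pi$, where the second derivative has absolute value $\tan\theta_1\pm\tan\theta_2$. Stationary phase gives a complete expansion in odd powers of $\ell^{-1/2}$. Its coefficients are linear combinations of the sine and cosine of $\ell(\theta_1\pm\theta_2)$.

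All angles that occur are multiples of $2\pi/120$. This proves the expansion in Theorem \ref{thm1}. The first two coefficients are
\begin{align*}
\beta_2(k)={}&\alpha(k)\Big(\frac32\gamma-\frac\pi4-\frac32\log2\pi\Big)+\zeta(\tfrac12)\Big(\frac{\pi^2}4\Big(7\sqrt2+\frac{16}{\sqrt3}-\frac{65}3\Big)-4\pi L(\tfrac12,\chi_{-4})^2\Big)\\
&+2\sqrt2\pi i^k\Big(\Big(2-\frac1{\sqrt2}\Big)\log2+2\Big(\frac{\log3}{\sqrt3}+\Big(1-\frac1{\sqrt3}\Big)\log\frac{\sqrt3}2\Big)\cos\frac{\pi\ell}6\Big),\\
\beta_3(k)={}&\frac{\pi^2}4\sum_Rn_R\cL_{H_R}(0)\sum_{\substack{\pm\\\theta_1\pm\theta_2\ne0}}\frac{\cos(\ell(\theta_1\pm\theta_2)-\pi/4)}{\sqrt{2\pi\sin(\theta_1\pm\theta_2)\cos\theta_1\cos\theta_2}} .
\end{align*}

\subsection{The contribution of the lifts}
Let $F$ be the lift of an elliptic eigenform $f$ of weight $2k-2$, and put $L_f=L(1/2,f\times\chi_{-4})\ge0$. Then $D(1/2,F)=\zeta(1/2)L(1,f)L(0,f)\ll kL(1,f)^2$. Moreover $\omega_F\asymp k^{-3}L_f/L(1,\operatorname{sym}^2f)$; see \cite[Theorem 3.11]{DPSS} and \cite[Section 3]{BD}. Let $\sum^h$ denote the average with Petersson weights, which have size $1/(kL(1,\operatorname{sym}^2f))$. It suffices to show that
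\begin{equation}\label{lifts}
\sum\nolimits^hL_fL(1,f)^2\ll1 .
\end{equation}

Let $N=k^{1+\varepsilon}$. We use the large sieve inequality
\begin{equation}\label{sieve}
\sum\nolimits^h\Big|\sum_{m\le N}x_m\lambda_f(m)\Big|^2\ll k^{O(\varepsilon)}\sum_m|x_m|^2,
\end{equation}
whose standard proof we recall. In Petersson's formula only moduli up to $k^{2\varepsilon}$ matter. For each of them, open the Kloosterman sum and write $J_{2k-3}(y)$ as a Mellin--Barnes integral of $y^{-u}$ on $\Re u=-\varepsilon$. The kernel is $\ll(k+|u|)^{-1-\varepsilon}$. The mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} then gives \eqref{sieve}.

By the approximate functional equation \cite[Theorem 5.3]{IK}, up to $O(k^{-10})$ we have
\[
L_f=\sum_{m\le N}\frac{y_m\lambda_f(m)}{\sqrt m},\qquad L(1,f)=\sum_{m\le N}\frac{y_m'\lambda_f(m)}m,
\]
where $y_m,y_m'\ll1$ are independent of $f$. Write the second sum as $A_f+B_f$, where $A_f$ contains the terms $m\le k^{1/4}$. Then $L(1,f)^2\ll A_f^2+B_f^2+k^{-20}$.

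Apply the Hecke relations and Petersson's formula to $\sum^hL_fA_f^2$. The Bessel arguments are $O(k^{3/4+\varepsilon})$, so the off-diagonal is negligible. The diagonal is $\ll\sum_{d,m_1,m_2}d^{-2}(m_1m_2)^{-3/2}\ll1$.

Deligne's bound gives $B_f\ll k^\varepsilon$. So by Cauchy--Schwarz and \eqref{sieve},
\[
\sum\nolimits^hL_fB_f^2\ll k^\varepsilon\Big(\sum\nolimits^hL_f^2\Big)^{1/2}\Big(\sum\nolimits^hB_f^2\Big)^{1/2}\ll k^{-1/8+O(\varepsilon)} .
\]
This proves \eqref{lifts} and completes the proof of Theorem \ref{thm1}. \qed

\end{document}
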